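\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=1.3in]{geometry}
\usepackage{mathtools,amssymb,amsthm,tikz-cd}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introcorollary}[introtheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Perf}{Perf}
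\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Pf}{Pf}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\HT}{\mathrm{HT}}
\newcommand{\HO}{\mathrm{H}\Omega}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\id}{\mathrm{id}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Ser}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\tilX}{{\widetilde X}}
\newcommand{\mexp}{\widetilde\alpha}
\newcommand{\con}{\mathbin{\lrcorner}}
\renewcommand{\O}{\mathcal{O}}

\title{Strong crepancy and the minimal exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
    We show that Hodge theory obstructs the existence of strongly crepant
    categorical resolutions. For resolutions which come from smooth varieties
    or from finite algebras, the singularities must be rational, and a
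    hypersurface must have minimal exponent at most 2 at every singular point.
    For such resolutions we settle the existence problem for cones over
    complete intersections and for Pfaffian varieties. A node of dimension at
    least four has no strongly crepant resolution by any smooth dg-category.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The hypersurfaces $\{f=0\}$ and $\{f+uv=0\}$ have the same singularity category
\cite{Kn}, and Crossley has recently described the effect of adding a single
square in terms of double covers \cite{C1}. Categorical resolutions are more
sensitive to stabilization. Each of the nodes
\begin{equation*}
    \{x_0^2+\cdots+x_n^2=0\}, \qquad n\ge2,
\end{equation*}
has a weakly crepant resolution whose kernel is generated by a spherical object
$K$ \cite{CGL}, \cite{KS}, and the relative Serre functor acts on it by
\begin{equation} \label{eqn:shift}
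    \Ser K\cong K[2-n] \quad\text{($n$ even)}, \qquad
    \Ser K\cong K[3-n] \quad\text{($n$ odd)}.
\end{equation}
So this resolution is strongly crepant only when $n\le3$, where there is
already a crepant resolution in the usual sense. Similar kernels have been
computed for cusps \cite{F}, and for curves by means of exoflops \cite{C1},
\cite{C2}. One would like to know whether the shift in \eqref{eqn:shift} is a
defect of the construction or a property of the singularity.

This is the simplest case of the existence problem for strongly crepant
resolutions. Kuznetsov introduced them in \cite{K}, following the proposal of
Bondal and Orlov \cite{BO} that minimal models should be sought among smooth
categories. They exist for many singularities with no geometric crepant
resolution, such as $\C^4/\{\pm1\}$ and the cone over $\Gr(2,5)$. Their
conjectured uniqueness was recently disproved by Hu and Schimpf \cite{HS}.
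Work on existence has consisted of constructions. There are non-existence
theorems for non-commutative crepant resolutions \cite{V}, \cite{SV},
\cite{Da}, but these rely on orders and Cohen--Macaulay modules, and do not
apply to a category without a tilting object. As far as we know, no rational
Gorenstein singularity has been shown to lack a strongly crepant resolution.

In this paper we give general obstructions. They show that the shift in
\eqref{eqn:shift} is forced, and that it measures how rational the singularity
is.

\subsection{Statements}
We call a categorical resolution of $X$ \emph{tame} if it is locally of one of
the two standard kinds (Definition~\ref{def:tame}). The first is an $X$-linear
admissible subcategory of $D^b(Y)$, with $Y$ smooth and proper over $X$, as in
\cite{K} and \cite{HS}. The second is the derived category of a finite
$\O_X$-algebra. Our first result involves the higher rational singularities of
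Friedman and Laza.

\begin{introtheorem}[Theorem~\ref{thm:serre}] \label{thm:A}
    Let $X$ be a singular local complete intersection of dimension $n$ with
    $j$-rational singularities, where $j\ge1$. The relative Serre functor
    $\Ser$ of any tame weakly crepant resolution of $X$ has infinite order. If
    the kernel of the resolution is locally generated by objects with
    $\Ser K\cong K[d-n]$, then
    \begin{equation*}
        d\le n-2j.
    \end{equation*}
\end{introtheorem}

A hypersurface is $j$-rational when its minimal exponent $\mexp$ exceeds $j+1$.
A node has $\mexp=(n+1)/2$, so for $n\ge4$ the bound reads $d\le2$ or $d\le3$
according to parity, and \eqref{eqn:shift} attains it. In the language of
\cite{C2}, we are bounding the index of a fairly crepant resolution by $-2j$.

The second result applies to all Gorenstein singularities. Write $U$ for the
smooth locus. A class in $H^q(U,\wedge^pT_U)$ is \emph{extendable} if its
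contraction with a volume form extends to a resolution of singularities.

\begin{introtheorem}[Theorem~\ref{thm:ring}] \label{thm:B}
    If a Gorenstein variety has a tame strongly crepant resolution, then it is
    normal with rational singularities, and locally the wedge product of two
    extendable classes is extendable.
\end{introtheorem}

\begin{introcorollary}[Corollary~\ref{cor:exp}] \label{cor:C}
    If a hypersurface has a tame strongly crepant resolution, then
    $1<\mexp_x\le2$ at every singular point $x$. In particular, at most two of
    the stabilizations $f+z_1^2+\cdots+z_e^2$ of a singularity have one.
\end{introcorollary}

\subsection{Applications}
In several standard families these obstructions are complete.

\begin{introtheorem}[Theorems~\ref{thm:node}, \ref{thm:ci} and \ref{thm:pf}]
    \label{thm:D} \hfill
    \begin{enumerate}
        \item A node of dimension at least $4$ has no strongly crepant
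            resolution, tame or not.
        \item The cone over a smooth complete intersection $Z$ in projective
            space has a tame strongly crepant resolution if and only if
            $\omega_Z\cong\O(-1)$ or $Z$ is a quadric surface.
        \item The variety of skew $N\times N$ matrices of rank at most $2e$,
            where $2\le2e\le N-2$, has a tame strongly crepant resolution if
            and only if $N$ is odd.
    \end{enumerate}
\end{introtheorem}

The existence statements here are known: in (2) there is a geometric crepant
resolution, and for (3) see \cite{SpV}. De Deyn asked whether a strongly crepant
resolution forces the stringy $E$-function to be a polynomial \cite{DD}. For
tame resolutions of cones over complete intersections, (2) gives a positive
answer. We do not answer the general question. Nor do we claim that our
conditions are sufficient in general; for instance every terminal Gorenstein
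threefold passes the test of Corollary~\ref{cor:C}.

\subsection{Extending forms}
Hochschild cohomology is a ring, and for a categorical resolution it is
bounded. Hochschild homology is functorial, so it can be compared with the
differential forms on a geometric resolution. Strong crepancy identifies the
two theories, and each then inherits the good properties of the other. For a
hypersurface the contradiction comes from the class $t\in\HH^2$ of the smoothing
$f+\epsilon$. It induces the 2-periodicity of matrix factorizations, so it is
not nilpotent, and yet it is extendable when $\mexp>2$.

For top-degree forms this is a categorical version of the theorem of Stafford
and Van den Bergh on rational singularities \cite{SV}. Extendable classes in
$H^1(U,T_U)$, and their relation to 1-rationality, were studied by Friedman and
Laza \cite{FL}. Powers of $t$ appear in the smoothing obstruction of Rollenske
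and Thomas \cite{RT}. They also appear in \cite[Theorem 1.5]{CDM}, from which
the bound in Corollary~\ref{cor:C} was deduced for quotient and toroidal
singularities.

\subsection*{Outline}
Definitions and standard facts are gathered in \S\ref{sec:res}. The general
obstructions are established in \S\ref{sec:thm} and then applied in
\S\ref{sec:ex}. Our varieties are reduced, equidimensional, separated schemes of
finite type over $\C$.

\section{Categorical resolutions} \label{sec:res}

Let $X$ be a Gorenstein variety of dimension $n$. Categories and functors are
dg-enhanced, operations are derived unless we say otherwise, and an unadorned
tensor product of algebras is over $\C$.

\subsection{Definitions}

\begin{definition} \label{def:res}
    A \emph{categorical resolution} of $X$ is a $\Perf(X)$-linear category $\D$
    with an object $P$, such that over each member $\Spec R$ of an affine open
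    cover we have $\D=\Perf(A)$ for an $R$-linear dg-algebra $A$ satisfying:
    \begin{enumerate}
        \item $A$ is smooth over $\C$, i.e.\ perfect over
            $A^e=A^{\mathrm{op}}\otimes A$.
        \item $A$ has bounded, finitely generated cohomology over $R$.
        \item The natural map $R\to\RHom_A(P,P)$ is a quasi-isomorphism.
    \end{enumerate}
\end{definition}

Our arguments are local. We therefore take $X=\Spec R$ with $\omega_X$ trivial
and $\D=\Perf(A)$, and we shrink $X$ whenever convenient. The adjoint functors
\begin{equation*}
    \pi^*=-\otimes_RP : D(R)\to D(A), \qquad
    \pi_*=\RHom_A(P,-) : D(A)\to D(R)
\end{equation*}
are continuous, and $\pi^*$ is fully faithful. The \emph{kernel} of the
resolution consists of the objects of $\D$ killed by $\pi_*$. We identify
continuous functors with bimodules, and compute natural transformations in the
derived category of bimodules over $\C$.

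Write $(-)^\vee=\RHom_R(-,R)$. The \emph{relative Serre functor} is
$\Ser=-\otimes_AA^\vee$. For perfect $E$ and $F$ it satisfies
$\RHom_A(F,\Ser E)\cong\RHom_A(E,F)^\vee$.

\begin{definition}[\cite{K}]
    The resolution is \emph{weakly crepant} if locally $\Ser P\cong P$. It is
    \emph{strongly crepant} if locally $A^\vee\cong A$ as $R$-linear bimodules.
\end{definition}

This is the enhanced form of Kuznetsov's definition, which is phrased for
triangulated functors. The distinction is immaterial for Theorem~\ref{thm:A},
which only involves isomorphisms of objects.

\begin{definition} \label{def:tame}
    The resolution is \emph{tame} if locally on $X$ one of the following holds.
    \begin{enumerate}
        \item[(G)] $\D$ is an $X$-linear admissible subcategory of $D^b(Y)$,
            where $Y$ is a smooth variety or Deligne--Mumford stack with a
            proper morphism $g:Y\to X$.
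        \item[(A)] $A$ can be chosen to be concentrated in degree $0$.
    \end{enumerate}
\end{definition}

In case (G) we do not require $g$ to be birational, and $Y$ may have any
dimension. In case (A) the algebra $A$ is finite over $R$ and has finite global
dimension.

\subsection{Hochschild invariants}
Since $A$ is perfect over $A^e$, there is a constant $C$ such that for every
bimodule $M$
\begin{equation} \label{eqn:bound}
    H^{>e}(M)=0 \quad\Longrightarrow\quad \Ext^{>e+C}_{A^e}(A,M)=0.
\end{equation}
In particular, elements of positive degree in $\HH^*(\D)$ are nilpotent.
Similarly, the Hochschild complex $C_*(A)=A\otimes_{A^e}A$ lies in $D^b(R)$.

Put $A^!=\RHom_{A^e}(A,A^e)$ and $\T=-\otimes_AA^![n]$, so that
\begin{equation} \label{eqn:hh}
    \HH_{n-i}(\D)=\Ext^i(\T,\id).
\end{equation}
The next lemma is a familiar consequence of smoothness; compare
\cite[Theorem 1.5]{GS}.

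\begin{lemma} \label{lem:inv}
    The functors $\Ser$ and $\T$ are mutually inverse.
\end{lemma}

\begin{proof}
    Choose a Noether normalization $S\subset R$. Then $A$ is perfect over the
    polynomial ring $S$, and $A^\vee\cong\RHom_S(A,S)$ because $\omega_X$ is
    trivial. We get isomorphisms of bimodules
    \begin{align*}
        A^!\otimes_AA^\vee
            &\cong \RHom_{A^e}(A,A\otimes A^\vee)
            \cong \RHom_{A\otimes S}(A,A\otimes S) \\
            &\cong \RHom_{S\otimes S}(S,A\otimes S) \cong A[-n].
    \end{align*}
    The second uses $A\otimes A^\vee\cong\RHom_S(A,A\otimes S)$, the third uses
    $A=(A\otimes S)\otimes_{S\otimes S}S$, and the last comes from the Koszul
    resolution of $S$. Passing to $A^{\mathrm{op}}$ gives the other composite.
\end{proof}

For a smooth variety $V$ we write
\begin{equation*}
    \HT^i(V)=\bigoplus_{p+q=i}H^q(V,\wedge^pT_V), \qquad
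    \HO_i(V)=\bigoplus_{p-q=i}H^q(V,\Omega^p_V).
\end{equation*}
By the theorem of Calaque, Rossi and Van den Bergh \cite{CRV}, the HKR maps
twisted by a square root of the Todd class give isomorphisms
$\HH^*(V)\cong\HT^*(V)$ and $\HH_*(V)\cong\HO_*(V)$ which take the cup product
to the wedge product and the cap product to contraction. We always use these
identifications. They commute with restriction to open subsets, and they are the
ordinary HKR maps if the Chern classes of $V$ vanish in Hodge cohomology.

Let $\iota:U\to X$ be the inclusion of the smooth locus, and let
$\mu:\tilX\to X$ be a resolution of singularities which is an isomorphism over
$U$.

\begin{definition}
    Fix a nowhere vanishing $n$-form $\nu$ on $U$. A class
    $\alpha\in\HT^*(U)$ is \emph{extendable} if $\alpha\con\nu$ lies in the
    image of $\HO_*(\tilX)\to\HO_*(U)$.
\end{definition}

This does not depend on $\tilX$, since pullback and trace along a morphism of
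resolutions are the identity over $U$. If $X$ is normal it does not depend on
$\nu$ either. The extendable classes form an $R$-submodule, whose formation
commutes with localization on $X$.

\begin{lemma} \label{lem:inj}
    Restriction $\HH^i(R)\to\HT^i(U)$ is injective for $i<\codim\Sing X$.
\end{lemma}

\begin{proof}
    The fibre of the restriction map is $\RHom_{R^e}(R,\RG_{\Sing X}R)$. As $R$
    is Cohen--Macaulay, this lives in degrees $\ge\codim\Sing X$.
\end{proof}

\subsection{Complete intersections} \label{sec:ci}
Let $x$ be a singular point of a local complete intersection $X$. After
shrinking, $R=Q/(f_1,\ldots,f_c)$, where $Q$ is smooth with trivial tangent
bundle and the $f_i\in\m_x^2$ form a regular sequence. The exact sequence
\begin{equation} \label{eqn:normal}
    0\to T_U\to\O_U^{n+c}\xrightarrow{df}\O_U^c\to0
\end{equation}
shows that the Chern classes of $U$ vanish.

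Let $t_i\in\HH^2(R)$ be the class of the first order deformation which replaces
$f_i$ by $f_i+\epsilon$. Its restriction to $U$ lies in $H^1(U,T_U)$, and is the
image of the $i$th basis vector under the connecting map of \eqref{eqn:normal}.
The ring homomorphism
\begin{equation} \label{eqn:char}
    \HH^*(R)\to\HH^*(R,\C_x)=\Ext^*_R(\C_x,\C_x)
\end{equation}
takes the $t_i$ to the Eisenbud operators, up to sign \cite{BR}. These generate
a polynomial ring, because $f_i\in\m_x^2$ \cite[\S\S9--10]{Av}. Hence
\emph{the classes $t_i$ are not nilpotent}.

\begin{lemma} \label{lem:jac}
    Suppose that $x$ is the only singular point and $n\ge3$. Then $H^1(U,T_U)$
    is the cokernel of $df:R^{n+c}\to R^c$. For $1\le p\le n-2$ the $R$-module
    $H^p(U,\wedge^pT_U)$ is generated by the products $t_{i_1}\cdots t_{i_p}$.
\end{lemma}

\begin{proof}
    By \eqref{eqn:normal}, the algebra $\wedge^*T_U$ is resolved by the
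    dg-algebra $\wedge^*\O_U^{n+c}\otimes\Sym^*\O_U^c$. In particular
    $\wedge^pT_U$ has a right resolution by trivial bundles, ending with
    $\Sym^p\O_U^c$ in degree $p$. Now use $H^0(U,\O_U)=R$ and $H^q(U,\O_U)=0$
    for $0<q<n-1$.
\end{proof}

Finally, suppose that $\mu^{-1}(\Sing X)$ is a simple normal crossing divisor
$E$. One says that $X$ has \emph{$j$-rational singularities} if
$\Omega^p_X\to\mu_*\Omega^p_{\tilX}(\log E)$ is a quasi-isomorphism for all
$p\le j$. We use two results of Chen, Dirks and Musta\c{t}\u{a}
\cite[Theorem 1.1, Corollary 1.3]{CDM}. A local complete intersection $X$ of
codimension $c$ in a smooth variety is $j$-rational if and only if its minimal
exponent satisfies $\mexp>j+c$, and in that case
\begin{equation} \label{eqn:codim}
    \codim_X\Sing X\ge2j+2.
\end{equation}

\section{Main theorems} \label{sec:thm}

Both theorems come from a commutative diagram, which exists for any weakly
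crepant resolution:
\begin{equation*}
    \begin{tikzcd}
        \HH^i(R) \ar[d,"\text{restrict}"'] &
        \HH_{n-i}(\D) \ar[l,"r"'] \ar[d,"\gamma_*"] & \\
        \HT^i(U) \ar[r,"\con\,\nu","\cong"'] &
        \HO_{n-i}(U) & \HO_{n-i}(\tilX). \ar[l,"\text{restrict}"']
    \end{tikzcd}
\end{equation*}
We first construct the square, and show that $r$ is multiplicative in a suitable
sense. We then use tameness to show that $\HH_*(\D)$ and $\HO_*(\tilX)$ have the
same image in $\HO_*(U)$.

\subsection{The smooth locus}
Put $\gamma=\iota^*\pi_*:D(A)\to D(U)$. It preserves perfect objects, since
$\pi_*\D\subset D^b(R)$ and $U$ is smooth, so it induces a map
$\gamma_*:\HH_*(\D)\to\HO_*(U)$.

\begin{proposition} \label{prop:square}
    Let $\D$ be weakly crepant. There is a nowhere vanishing $n$-form $\nu$ on
    $U$ and a linear map $r:\HH_{n-*}(\D)\to\HH^*(R)$ with the following
    properties.
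    \begin{enumerate}
        \item $\gamma_*(b)=r(b)|_U\con\nu$ for all $b$.
        \item If $b\in\HH_{n-i}(\D)$ and $r(b)^m\ne0$, then
            $\Ext^{im}(\id,\Ser^m)\ne0$.
        \item If $\D$ is strongly crepant, then $\HH_{n-*}(\D)\cong\HH^*(\D)$
            and $r$ becomes the homomorphism of $R$-algebras
            $\HH^*(\D)\to\HH^*(R)$ given by restriction along $\pi^*$.
    \end{enumerate}
\end{proposition}

\begin{proof}
    Weak crepancy gives $\Ser\pi^*\cong\pi^*$, so by Lemma~\ref{lem:inv} we can
    fix an isomorphism $\T\pi^*\cong\pi^*$. View $b\in\HH_{n-i}(\D)$ as a map
    $\T\to\id[i]$ using \eqref{eqn:hh}, and define
    \begin{equation*}
        r(b)=\pi_*b\,\pi^* : \id\cong\pi_*\T\pi^*\to\id[i].
    \end{equation*}
    Since $\pi^*$ is fully faithful, $b\,\pi^*$ is identified with $\pi^*r(b)$.
    The $m$-fold composite $\T^m\to\T^{m-1}[i]\to\cdots\to\id[im]$ of copies of
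    $b$ therefore restricts along $\pi^*$ to $\pi^*r(b)^m$. This proves (2),
    because $\T=\Ser^{-1}$. In the strongly crepant case we take
    $\T\pi^*\cong\pi^*$ to be induced by $\T\cong\id$, which gives (3).

    For (1), we first identify the right adjoint of $\gamma$. Let $E$ be a
    perfect $A$-module and $F\in D(U)$. Weak crepancy gives
    $\RHom_A(E,P)\cong(\pi_*E)^\vee$, and $\pi_*E$ is perfect over $U$, so
    \begin{equation*}
        \RHom_A(E,\pi^*\iota_*F)
            \cong(\pi_*E)^\vee\otimes_R\iota_*F
            \cong\RHom_U(\gamma E,F).
    \end{equation*}
    Thus the right adjoint is $\gamma^R=\pi^*\iota_*$, which is continuous and
    fully faithful.

    Extension of scalars along $\gamma$ acts on bimodules by
    $M\mapsto\gamma M\gamma^R$. By full faithfulness it takes the diagonal
    bimodule to the diagonal bimodule. It commutes with duals of perfect
    bimodules, so it takes $\T$ to the corresponding functor
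    $\T_U=\omega_U^{-1}\otimes-$ on $U$. The induced map
    $\Ext^*(\T,\id)\to\Ext^*(\T_U,\id)$ is $\gamma_*$ (see \cite[\S4]{BD}).
    Hence
    \begin{equation*}
        \gamma_*(b)=\gamma\,b\,\gamma^R=\iota^*(\pi_*b\,\pi^*)\iota_*.
    \end{equation*}
    This is the composite of $r(b)|_U$ with the isomorphism
    $\T_U\cong\iota^*\pi_*\T\pi^*\iota_*\cong\id$. Such an isomorphism is a
    nowhere vanishing section $\nu$ of $\omega_U$, and composition with
    $r(b)|_U$ is the cap product.
\end{proof}

\subsection{Tameness}
The next proposition is the only place where Definition~\ref{def:tame} is used.

\begin{proposition} \label{prop:image}
    If $\D$ satisfies \textup{(G)} or \textup{(A)}, then the image of
    $\gamma_*$ equals the image of $\HO_*(\tilX)\to\HO_*(U)$.
\end{proposition}

\begin{proof}
    As Hochschild homology is functorial, it suffices to find functors
    \begin{equation*}
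        \Phi:D^b(\tilX)\to\D, \qquad \Psi:\D\to D^b(\tilX)
    \end{equation*}
    with natural isomorphisms $\gamma\Phi(F)\cong F|_U$ and
    $\Psi(E)|_U\cong\gamma(E)$.

    In case (G), let $Y'=Y\times_X\tilX$ be the underived fibre product, with
    its proper projections $a:Y'\to Y$ and $b:Y'\to\tilX$. Let $P^*$ be the dual
    of $P$ on $Y$, and let $\mathrm{pr}$ be right adjoint to the inclusion
    $\D\subset D^b(Y)$. Put
    \begin{equation*}
        \Phi(F)=\mathrm{pr}(P\otimes a_*b^*F), \qquad
        \Psi(E)=b_*a^*(P^*\otimes E).
    \end{equation*}
    These are bounded and coherent, because $Y$ and $\tilX$ are smooth. Over $U$
    the map $a$ is an isomorphism and $b$ is identified with $g$. So
    $\Psi(E)|_U=g_*(P^*\otimes E)|_U=\gamma(E)$, and by the projection formula
    $\gamma\Phi(F)=g_*(P^*\otimes P)|_U\otimes F|_U=F|_U$.

    In case (A), represent $P$ by a bounded complex of finitely generated
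    projective modules and put $P^*=\Hom_A(P,A)$. Let $\widetilde P$ and
    $\widetilde P^*$ be their termwise underived pullbacks to $\tilX$. These are
    bounded complexes of coherent sheaves with an action of $A$. Put
    \begin{equation*}
        \Phi(F)=\RG(\tilX,F\otimes\widetilde P), \qquad
        \Psi(E)=E\otimes_A\widetilde P^*.
    \end{equation*}
    Here $\Phi(F)$ has bounded, finitely generated cohomology, so it is perfect
    over $A$. Over $U$ nothing has been changed by the pullback, and the required
    isomorphisms follow from $\pi_*=-\otimes_AP^*$ and $P\otimes_AP^*\cong R$.
\end{proof}

Combining the two propositions, for a tame weakly crepant resolution we have
\begin{equation} \label{eqn:key}
    \{\,r(b)|_U : b\in\HH_*(\D)\,\}
        =\{\,\text{extendable classes in }\HT^*(U)\,\},
\end{equation}
where the right-hand side is defined using $\nu$.

\subsection{Statements and proofs}

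\begin{theorem} \label{thm:serre}
    Let $X$ be a local complete intersection with $j$-rational singularities,
    where $j\ge1$, and let $\D$ be a tame weakly crepant resolution. The
    following hold over any sufficiently small affine neighbourhood of a singular
    point.
    \begin{enumerate}
        \item There is a constant $C$ such that for every $m\ge1$ we have
            $\Ext^i_A(A,\Ser^mA)\ne0$ for some $i\ge2jm-C$. In particular
            $\Ser^mA\not\cong A$ for all $m\ge1$.
        \item If the kernel is generated, as a thick subcategory, by objects $K$
            with $\Ser K\cong K[d-n]$, then $d\le n-2j$.
    \end{enumerate}
\end{theorem}

\begin{proof}
    Shrink $X$ as in \S\ref{sec:ci} and put $t=t_1$. Note that $X$ is normal.
    Applying Grothendieck duality to the definition of $j$-rationality gives
    \begin{equation*}
        \RG\bigl(\tilX,\Omega^{n-j}_{\tilX}(\log E)(-E)\bigr)
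            \cong\RHom_R(\Omega^j_R,\omega_R).
    \end{equation*}
    By \eqref{eqn:codim}, the local cohomology of the right-hand side along
    $\Sing X$ lives in degrees $\ge2j+2$. So every class in
    $H^j(U,\Omega^{n-j}_U)$ extends to a class in
    $H^j(\tilX,\Omega^{n-j}_{\tilX}(\log E)(-E))$, and hence to one in
    $H^j(\tilX,\Omega^{n-j}_{\tilX})$. Thus
    $t^j|_U\in H^j(U,\wedge^jT_U)$ is extendable.

    By \eqref{eqn:key} there is a class $b\in\HH_{n-2j}(\D)$ with
    $r(b)|_U=t^j|_U$, and Lemma~\ref{lem:inj} shows that $r(b)=t^j$. This is not
    nilpotent, so $\Ext^{2jm}(\id,\Ser^m)\ne0$ for all $m$ by
    Proposition~\ref{prop:square}(2). Now (1) follows from \eqref{eqn:bound}.

    For (2), note that $1\in\HT^0(U)$ is extendable, because $X$ has rational
    singularities. So there is a map $b_0:\T\to\id$ with $r(b_0)=1$. We claim
    that $\pi_*b_0$ is an isomorphism. Taking adjoints in $\Ser\pi^*\cong\pi^*$
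    gives $\pi_*\T\cong\pi_*$, so we can view $\pi_*b_0$ as an endomorphism of
    $\pi_*$. By adjunction $\End(\pi_*)=\End(\pi^*)=R$, so it is multiplication
    by an element of $R$. This element is a unit, since $\pi_*b_0\pi^*$ is
    invertible.

    Hence the cone $K_0$ of $b_0:\T A\to A$ lies in the kernel. It is built from
    finitely many of the given generators, so the top cohomological degree of
    $\Ser^lK_0$ is at most $l(n-d)$ plus a constant. But $\Ser^lK_0$ is the cone
    of a map $\Ser^{l-1}A\to\Ser^lA$. It follows that the top degree of
    $\Ser^mA$ is at most $m\max(0,n-d)$ plus a constant. Comparing with (1) gives
    $n-d\ge2j$.
\end{proof}

\begin{theorem} \label{thm:ring}
    Suppose that the Gorenstein variety $X$ has a tame strongly crepant
    resolution. Then $X$ is normal with rational singularities. Moreover, on
    every affine open subset $\Spec R$ with trivial canonical bundle:
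    \begin{enumerate}
        \item The extendable classes form a subring of $\HT^*(U)$.
        \item If $\alpha\in\HH^i(R)$ has $0<i<\codim\Sing X$, and $\alpha|_U$ is
            extendable, then $\alpha$ is nilpotent.
    \end{enumerate}
\end{theorem}

\begin{proof}
    All the assertions are local, so we may use \eqref{eqn:key}. By
    Proposition~\ref{prop:square}(3), the extendable classes are the image of the
    ring homomorphism
    \begin{equation*}
        \HH^*(\D)\xrightarrow{r}\HH^*(R)\to\HT^*(U).
    \end{equation*}
    In degree $0$ this image is exactly $R$, since $r$ is a map of $R$-algebras
    and $\HH^0(R)=R$. In other words,
    \begin{equation*}
        R\cdot\nu=H^0(\tilX,\omega_{\tilX})\subset H^0(U,\omega_U).
    \end{equation*}
    The space $H^0(\tilX,\omega_{\tilX})$ is a module over the normalization of
    $R$, so $R$ is normal. Then $\nu$ generates $\omega_X$, and the same equality
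    says that every section of $\omega_X$ is regular on $\tilX$. As $X$ is
    Cohen--Macaulay, it has rational singularities by Kempf's criterion.

    Part (1) is now clear. In (2), Lemma~\ref{lem:inj} shows that $\alpha=r(a)$
    for some $a\in\HH^i(\D)$, and $a$ is nilpotent by \eqref{eqn:bound}.
\end{proof}

\section{Examples} \label{sec:ex}

\subsection{Stabilizations}

\begin{corollary} \label{cor:exp}
    Let $X$ be a local complete intersection of codimension $c$ in a smooth
    variety. If $X$ has a tame strongly crepant resolution, then
    $c<\mexp_x\le c+1$ at every singular point $x$.
\end{corollary}

\begin{proof}
    By Theorem~\ref{thm:ring} the singularities are rational, and by
    Theorem~\ref{thm:serre} no neighbourhood of $x$ is 1-rational. Now apply the
    criterion recalled in \S\ref{sec:ci}.
\end{proof}

Adding a square to the equation of a hypersurface singularity increases $\mexp$
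by $\frac12$ \cite{Sa}. So in a tower of stabilizations at most two members,
necessarily consecutive, have a tame strongly crepant resolution. For example,
Du Val singularities have $\mexp>1$, and so no simple singularity of dimension at
least 4 has one.

\subsection{Nodes}
For nodes we can do without tameness. In place of Proposition~\ref{prop:image} we
use local duality and the Connes operator.

\begin{theorem} \label{thm:node}
    If $X$ has an ordinary double point and $n\ge4$, then $X$ has no strongly
    crepant categorical resolution.
\end{theorem}

\begin{proof}
    Suppose that $\D$ is one. Shrink $X$ as in \S\ref{sec:ci}, so that the node
    $x$ is the only singular point, and put $t=t_1$. We will show that
    $t^{n-2}$ is in the image of $r:\HH^*(\D)\to\HH^*(R)$. This is absurd, since
    $t$ is not nilpotent.

    \emph{Step 1: there is a class $\sigma\in H^{n-2}(U,\Omega^1_U)$ such that
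    $d\sigma$ is a non-zero multiple of $t^{n-2}\con\nu$.} We have $\m_xt=0$, so
    $t^{n-2}\con\nu$ spans $H^{n-2}(U,\Omega^2_U)$ by Lemma~\ref{lem:jac}. It is
    therefore enough to find $\sigma$ with $d\sigma\ne0$. These groups and the
    map $d$ only depend on the \'etale germ at $x$, so we may take $X$ to be the
    quadric cone, with its grading and Euler vector field $\xi$. The sequence
    \begin{equation*}
        0\to\O_U(-2)\to\O_U(-1)^{n+1}\to\Omega^1_U\to0
    \end{equation*}
    identifies $H^{n-2}(U,\Omega^1_U)$ with the socle of $H^n_x(R)(-2)$. This is
    spanned by a class $\sigma$ of weight $3-n\ne0$. As
    $\xi\con\sigma\in H^{n-2}(U,\O_U)=0$, Cartan's formula gives
    $\xi\con d\sigma=(3-n)\sigma\ne0$.

    \emph{Step 2: the image of $\HH^2(\D)$ consists of bivector fields.} Let $L$
    be the cotangent complex of $R$. Recall Quillen's decomposition, which
    restricts to the HKR decomposition on $U$ \cite{BF}:
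    \begin{equation} \label{eqn:quillen}
        C_*(R)\cong\bigoplus_p(\wedge^pL)[p], \qquad
        \HH^i(R)=\bigoplus_{p+q=i}\Ext^q_R(\wedge^pL,R).
    \end{equation}
    In particular $\HH^2(R)=\Hom_R(\Omega^2_R,R)\oplus\C t$. Every derivation of
    $R$ takes values in $\m_x$, since $x$ is an isolated singular point. Hence so
    does every bivector field, and the first summand is killed by
    \eqref{eqn:char}. Any element with a non-zero $t$-component therefore fails to
    be nilpotent, and cannot come from $\HH^2(\D)$.

    \emph{Step 3: $\sigma$ is in the image of $\gamma_*$.} For a complex of
    $R$-modules $M$, consider the exact sequence
    \begin{equation*}
        H^{n-3}(M)\to H^{n-3}(M\otimes_R\iota_*\O_U)
            \xrightarrow{\partial}H^{n-2}_x(M)
    \end{equation*}
    and the natural pairing $\Ext^2_R(M,R)\times H^{n-2}_x(M)\to H^n_x(R)$. If
    $M\in D^b(R)$, local duality says that a class in $H^{n-2}_x(M)$ vanishes when
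    it pairs trivially with everything.

    We apply this to the map $\pi^*:C_*(R)\to C_*(A)$. Its $R$-linear dual is the
    restriction map $\Ext^*_{A^e}(A,A^\vee)\to\HH^*(R)$, which under
    $A^\vee\cong A$ is $r$ up to a unit of $R$. The class $\partial\sigma$ lies in
    the summand $p=1$ of \eqref{eqn:quillen}, so by Step 2 it pairs trivially with
    $r(\HH^2(\D))$. Hence $\partial(\pi^*\sigma)=0$, and $\pi^*\sigma$ lifts to a
    class $b\in\HH_{3-n}(\D)$. The map $\gamma_*$ factors through
    $C_*(A)\otimes_R\iota_*\O_U$, and $\gamma\pi^*\cong\iota^*$, so
    $\gamma_*(b)=\sigma$.

    \emph{Step 4: conclusion.} The Connes operator $B$ commutes with $\gamma_*$,
    and acts on $\HO_*(U)$ as $d$. Thus $\gamma_*(Bb)=d\sigma$. After rescaling,
    Step 1 and Proposition~\ref{prop:square} give $r(Bb)|_U=t^{n-2}|_U$. Since
    $\wedge^pL$ has Tor-amplitude $[-p,0]$, the summands of $\HH^{2n-4}(R)$ in
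    \eqref{eqn:quillen} have $q\le p$, and hence $q\le n-2$. As in
    Lemma~\ref{lem:inj}, a summand with $q<n$ restricts injectively to $U$. So
    $r(Bb)=t^{n-2}$.
\end{proof}

\subsection{Cones} \label{sec:cone}
Let $Z$ be a smooth projective variety of dimension $n-1\ge1$, with an ample line
bundle $\O(1)$ such that $\omega_Z\cong\O(-k)$. Suppose that the cone
$X=\Spec\bigoplus_mH^0(Z,\O(m))$ is singular and Gorenstein. It is resolved by
$\tilX=\Tot\O(-1)$. We grade everything by the $\C^*$-action, so that $\omega_X$
has a generator $\nu$ of weight $k$. Write $\rho$ for the projections to $Z$.
Pushing forward polyvectors gives a graded ring homomorphism
\begin{equation*}
    s:\HT^*(U)\to\bigoplus_{m}H^*\bigl(Z,\wedge^*T_Z(m)\bigr).
\end{equation*}

\begin{lemma} \label{lem:cone}
    Every class of weight $m>-k$ is extendable, and $s$ is surjective in these
    weights. An extendable class of weight $-k$ is killed by $s$.
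\end{lemma}

\begin{proof}
    Contraction with $\nu$ turns a class of weight $m$ into a class of forms of
    weight $\lambda=m+k$. Up to sign, it identifies $s$ with the map induced by
    contraction with the Euler vector field $\xi$ in the exact sequence
    \begin{equation} \label{eqn:euler}
        0\to\Omega^p_Z(\lambda)\to(\rho_*\Omega^p_U)_\lambda
            \xrightarrow{\xi\con}\Omega^{p-1}_Z(\lambda)\to0.
    \end{equation}
    For $\lambda>0$ this sequence is split by $d/\lambda$, by Cartan's formula,
    and $(\rho_*\Omega^p_{\tilX})_\lambda=(\rho_*\Omega^p_U)_\lambda$. For
    $\lambda=0$ we have $(\rho_*\Omega^p_{\tilX})_0=\Omega^p_Z$.
\end{proof}

\begin{proposition} \label{prop:cone}
    Let $V$ be a non-empty smooth variety, and suppose that $X\times V$ has a
    tame strongly crepant resolution. If $k=a+b$ with $a,b>0$, then the product
    \begin{equation*}
        H^*\bigl(Z,\wedge^*T_Z(-a)\bigr)\otimes H^*\bigl(Z,\wedge^*T_Z(-b)\bigr)
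            \to H^*\bigl(Z,\wedge^*T_Z(-k)\bigr)
    \end{equation*}
    is zero.
\end{proposition}

\begin{proof}
    We may take $V$ to be affine with trivial canonical bundle. By the K\"unneth
    formula, a class in $\HT^*(U)$ is extendable for $X$ if and only if its
    pullback is extendable for $X\times V$. So the extendable classes for $X$ form
    a ring, by Theorem~\ref{thm:ring}. Now lift the two factors to extendable
    classes of weights $-a$ and $-b$, and apply Lemma~\ref{lem:cone} to their
    product.
\end{proof}

\begin{theorem} \label{thm:ci}
    Let $Z\subset\mathbb{P}^{n+c-1}$ be a smooth complete intersection of degrees
    $d_1,\ldots,d_c\ge2$, with $c\ge1$ and $n\ge2$. The cone over $Z$ has a tame
    strongly crepant resolution if and only if $k=1$ or $Z$ is a quadric surface.
\end{theorem}

\begin{proof}
    Here $k=n-\sum_i(d_i-1)$. If $k=1$ then $\tilX\to X$ is crepant, and the cone
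    over a quadric surface has a small resolution. If $k\le0$ then $X$ does not
    have rational singularities, and Theorem~\ref{thm:ring} applies. In the
    remaining cases $k\ge2$ and $n\ge4$, and we assume for a contradiction that
    there is a tame strongly crepant resolution.

    The class $t_i$ has weight $-d_i$. If $d_i<k$ then it is extendable,
    contradicting Theorem~\ref{thm:ring}(2). So $2\le k\le d_i$ for all $i$.

    For $\lambda=0$ the connecting map of \eqref{eqn:euler} is cup product with
    the hyperplane class. Hence $s$ maps the weight $-k$ part of
    $H^p(U,\wedge^pT_U)$ onto the primitive cohomology
    $H^{n-1-p,p}_{\mathrm{prim}}(Z)$. For $p=1$ this map is also injective, since
    $H^1(Z,\omega_Z)=0$. In the presentation of $H^1(U,T_U)$ from
    Lemma~\ref{lem:jac} the relations have weight $-1$, so the weight $-k$ part is
    $\bigoplus_iR_{d_i-k}\ne0$. Thus $H^{n-2,1}_{\mathrm{prim}}(Z)\ne0$, and by
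    Hodge symmetry $H^{1,n-2}_{\mathrm{prim}}(Z)\ne0$.

    Taking $p=n-2\ge2$, Lemma~\ref{lem:jac} now provides a monomial $h$ in the
    coordinates and a class $h\,t_{i_1}\cdots t_{i_p}$ of weight $-k$ which is not
    killed by $s$. We have $\deg h\ge d_{i_1}+d_{i_2}-k\ge d_{i_1}$, so we can
    write $h=h'h''$ with $\deg h'=d_{i_1}-1$. Our class is then the product of
    $h't_{i_1}$, of weight $-1$, with a class of weight $1-k$. This contradicts
    Proposition~\ref{prop:cone}.
\end{proof}

\begin{remark}
    For the cone over a hypersurface of degree $d$, the exoflop construction (see
    \cite[\S4.4]{C1}) uses a GIT problem with weights $(1,\ldots,1,-1,-d)$. This
    is Calabi--Yau exactly when $d=n$. Theorem~\ref{thm:ci} says that in all other
    degrees, the conifold excepted, no tame category does better. It also shows
    that Theorem~\ref{thm:B} sees more than the minimal exponent: the cone over a
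    cubic threefold has $\mexp=5/3$, but no tame strongly crepant resolution.
\end{remark}

\subsection{Pfaffians}
Let $\Pf(2e,N)$ be the Gorenstein variety of skew $N\times N$ matrices of rank at
most $2e$, where $2\le2e\le N-2$. For $e=1$ this is the cone over $\Gr(2,N)$, and
$k=N$.

\begin{lemma} \label{lem:gr}
    Let $Z=\Gr(2,2m)$ with $m\ge2$. There is a class
    $\theta\in H^{m-1}(Z,\wedge^{m-1}T_Z(-m))$ with $\theta^2\ne0$.
\end{lemma}

\begin{proof}
    We use Dolbeault cohomology. As $Z$ is a compact Hermitian symmetric space,
    any $\mathrm{SU}(2m)$-invariant form with values in $\wedge^pT_Z(-a)$ is
    parallel, hence harmonic. So it suffices to find an invariant form whose
    square is non-zero at the base point.

    There $T_Z=W_1\otimes W_2$, with $\dim W_1=2$ and $\dim W_2=2m-2$, and the
    stabilizer acts on $\det W_1$ and $\det W_2$ by the character of $\O(1)$. The
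    metric identifies $(0,1)$-forms with a second copy of $W_1\otimes W_2$. Hence
    polyvector-valued forms at the base point make up an exterior algebra, with
    generators $\psi_{ai}$ (forms) and $\chi_{ai}$ (vectors) for $a=1,2$ and
    $1\le i\le2m-2$. The even elements
    \begin{equation*}
        w_{ij}=(\psi_{1i}\chi_{2j}-\psi_{2i}\chi_{1j})
            -(\psi_{1j}\chi_{2i}-\psi_{2j}\chi_{1i})
    \end{equation*}
    transform as $\det W_1\otimes\wedge^2W_2$. Their Pfaffian $\theta$ transforms
    as $(\det W_1)^{m-1}\otimes\det W_2$, so it defines an invariant
    $(0,m-1)$-form with values in $\wedge^{m-1}T_Z(-m)$.

    To see that $\theta^2\ne0$, specialize to $\psi_{2i}=\chi_{1i}=0$,
    $\psi_{1i}=u_i+\sqrt{-1}\,v_i$ and $\chi_{2i}=u_i-\sqrt{-1}\,v_i$, with $u_i$
    and $v_i$ independent odd variables. Then $w_{ij}=2(u_iu_j+v_iv_j)$, and
    \begin{equation*}
        \theta=2^{m-1}\sum_I\varepsilon_Ic_I\,u_Iv_{I^c}, \qquad
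        c_I=(|I|-1)!!\,(|I^c|-1)!!.
    \end{equation*}
    The sum is over subsets $I\subset\{1,\ldots,2m-2\}$ of even size, and
    $\varepsilon_I=\varepsilon_{I^c}$ is the sign of the shuffle $(I,I^c)$. In
    $\theta^2$ the term indexed by $I$ survives only against the term indexed by
    $I^c$, and the signs cancel in pairs. Therefore
    \begin{equation*}
        \theta^2=4^{m-1}\Bigl(\sum_Ic_I^2\Bigr)\,
            u_1\cdots u_{2m-2}\,v_1\cdots v_{2m-2}\ne0. \qedhere
    \end{equation*}
\end{proof}

\begin{theorem} \label{thm:pf}
    The variety $\Pf(2e,N)$ has a tame strongly crepant resolution if and only if
    $N$ is odd.
\end{theorem}

\begin{proof}
    For odd $N$, \v{S}penko and Van den Bergh \cite[Theorem 1.4.2]{SpV} construct
    a non-commutative crepant resolution $A=\End_R(M)$, where $M$ is a sum of
    modules of covariants which includes $R$. This algebra is finite over $R$ and
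    of finite global dimension, hence smooth over $\C$. The summand $R$ provides
    $P$. Since $A$ is Cohen--Macaulay, the trace pairing gives $A^\vee\cong A$.

    Now let $N$ be even, and put $2m=N-2e+2\ge4$. Consider the open subset where
    the upper left block of size $2e-2$ is invertible. Taking Schur complements
    identifies it with $\Pf(2,2m)\times V$, for a smooth variety $V$. By
    Lemma~\ref{lem:gr} and Proposition~\ref{prop:cone}, with $a=b=m$, this open
    subset has no tame strongly crepant resolution.
\end{proof}

\end{document}
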